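\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Optimal rates in wavelet estimation for\\ operator fractional Brownian motion}
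\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The law of an $\bbR^n$-valued operator fractional Brownian motion (OFBM) scales according to a Hurst matrix. From $\nu$ discrete time observations, we construct a wavelet estimator of this whole matrix which is asymptotically normal at the rate $\sqrt{\nu}$ whenever the Hurst eigenvalues have real parts in $(0,1)$. The dimension, the Jordan form and the coordinate system are arbitrary, and time reversibility is not assumed. When the Hurst matrix is not unique, the estimator targets a canonical exponent. We also show that the parametric rate cannot hold uniformly for the real parts of the Hurst eigenvalues: their minimax rate is exactly $\nu^{-1/(2n)}$. The upper bound comes from a sharp stability inequality, by which the curve $e^{tH^*}e^{tH}$, $0\le t\le 1$, determines the real parts of the eigenvalues of a real matrix $H$ with H\"older exponent $1/n$.
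\end{abstract}

\section{Introduction}

An operator fractional Brownian motion (OFBM) is a proper, stochastically continuous, Gaussian process $B_H=\{B_H(t)\}_{t\in\bbR}$ in $\bbR^n$ which has stationary increments and satisfies
\begin{equation}\label{e:oss}
\{B_H(ct)\}_{t\in\bbR}\stackrel{\mathcal L}{=}\{c^HB_H(t)\}_{t\in\bbR},\qquad c>0,
\end{equation}
for some real matrix $H$, where $c^H=\exp(H\log c)$. Any such $H$ is called a Hurst matrix, or exponent, of the process. In this paper, we determine how fast $H$ and the real parts of its eigenvalues can be estimated from $B_H(1),\dots,B_H(\nu)$.

When $H$ is diagonal, each coordinate is a fractional Brownian motion and entry-wise methods apply (Amblard and Coeurjolly (2011)). In general, each entry of the wavelet spectrum mixes several power laws. Becker-Kern and Pap (2008) used eigenanalysis in the time domain to obtain consistent estimators. Abry and Didier (2018a) introduced the log-eigenvalues of the sample wavelet variance at a growing scale $a(\nu)$. Their main result, Theorem 4.1 in that paper, gives consistency and asymptotic normality for a bivariate, time reversible OFBM with real Hurst eigenvalues $h_1<h_2$. The limit is centered at quantities which in general differ from $h_1,h_2$ by terms of order $1/\log a(\nu)$, and the eigenvectors of $H$ are fully recovered when they are orthogonal. Higher dimensions and non-orthogonal coordinates are listed there as open issues.

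Abry and Didier (2018b) extended the method to time reversible OFBM in any dimension. For real and simple eigenvalues, their regression estimator is asymptotically normal at the rate $\sqrt{\nu/a(\nu)}$, subject to $\nu/a(\nu)^{1+2\varpi}\to0$, where $\varpi$ is the minimum of $h_1$ and the gaps between eigenvalues. As $\varpi<1/n$, this rate is $o(\nu^{1/(n+2)})$. Later work keeps the coarse scale limit and a real, diagonalizable Hurst matrix, and allows repeated eigenvalues under an additional simplicity condition (Lucas et al.\ (2024); see Abry et al.\ (2024) for high dimensions). Fixed scales have been used in two special cases. Abry et al.\ (2019) estimate the mixing matrix of independent sources. Frecon et al.\ (2016) identify a bivariate OFBM by nonlinear wavelet regression, and theirs is the procedure closest to ours.

Two difficulties arise in the general problem. First, the exponent need not be unique (Hudson and Mason (1982), Didier and Pipiras (2012)). For example, if $B_H$ consists of i.i.d.\ fractional Brownian motions with index $h$, then $hI+K$ is an exponent for every skew-symmetric $K$. Second, the eigenvalues of a non-normal matrix are sensitive to perturbation. Our results deal with both.
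\begin{itemize}
\item[(a)] For every OFBM whose Hurst eigenvalues have real parts in $(0,1)$, a regression over finitely many fixed scales estimates a canonical exponent $H_0$, with a Gaussian limit at the rate $\sqrt\nu$ (Theorem \ref{t:clt}). If $H$ is unique, or if its eigenvalues are real, then $H_0=H$. Limit laws follow for simple or repeated semisimple eigenvalues, and for non-orthogonal eigenvectors (Corollary \ref{c:eig}).
\item[(b)] Uniformly over compact parameter sets, the real parts of the Hurst eigenvalues can be estimated at the rate $\nu^{-1/(2n)}$. This cannot be improved, even for time reversible OFBM with real, simple eigenvalues and well-conditioned eigenvectors (Theorem \ref{t:minimax}).
\end{itemize}
A similar contrast between pointwise and uniform rates is known for finite mixtures (Heinrich and Kahn (2018)).

Statement (a) rests on the fact that the wavelet spectrum, as a function of the logarithm of the scale, solves a differential equation which is \emph{linear} in $H$. The upper bound in (b) is the harder result. It does not follow from eigenvalue perturbation theory, because near a non-identifiable model the matrix $H$ cannot be estimated at any uniform rate. We prove a deterministic inequality (Theorem \ref{t:stability}) which shows that the loss from weak identification and the loss from non-normality together cost no more than the exponent $1/n$.

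Section \ref{s:notation} fixes the notation and assumptions, and Section \ref{s:wavelet} develops the wavelet analysis. The estimators and the main theorems are in Section \ref{s:estimation}, and open questions are in Section \ref{s:open}. Appendix \ref{a:wavelet} contains the proofs for Section \ref{s:wavelet}. Appendices \ref{a:algebra} and \ref{a:stability} establish the stability inequality.

\section{Notation and assumptions}\label{s:notation}

The dimension is $n\ge2$. We write $M(n,\bbR)$ for the real $n\times n$ matrices and $X^*$ for the Hermitian transpose. Matrices, and finite arrays of matrices, carry the inner product $\langle X,Y\rangle=\tr(X^*Y)$ and the associated norm $\|\cdot\|$. The Euclidean norm of a vector is $|\cdot|$. We set
\[
\sym X=\tfrac12(X+X^*),\qquad \ad_HX=[H,X]=HX-XH,\qquad T_HX=HX+XH^*.
\]
The vector of real parts of the eigenvalues of $H$, in increasing order and with multiplicity, is $\bh(H)\in\bbR^n$. Constants $C,c>0$ may change from line to line.

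\medskip
\noindent{\sc Assumption (OFBM1)}: every eigenvalue $h$ of $H$ satisfies $0<\Re h<1$.

\medskip
\noindent{\sc Assumption (OFBM2)}: $EB_H(1)B_H(1)^*$ is positive definite.

\medskip
\noindent These two assumptions hold throughout. The second only restates properness. By Theorem 3.1 of Didier and Pipiras (2011), $B_H$ has mean zero and there is a positive semidefinite Hermitian matrix $S$ such that
\begin{equation}\label{e:cov}
\begin{gathered}
EB_H(s)B_H(t)^*=\int_\bbR(e^{isx}-1)(e^{-itx}-1)F(x)\,dx,\\
F(x)=x^{-1}x^{-H}Sx^{-H^*},\qquad F(-x)=\overline{F(x)},\qquad x>0.
\end{gathered}
\end{equation}
Conversely, each pair $(H,S)$ for which (OFBM1)--(2) hold defines an OFBM. We call such a pair a \emph{parameter}. The process is time reversible when $S$ is real. We do not require this, nor that $\Re S$ have full rank. The set of all exponents of $B_H$ is denoted by $\cE$.

\section{Wavelet analysis}\label{s:wavelet}

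\subsection{Basic properties}

Following Istas and Lang (1997) and Amblard and Coeurjolly (2011), we dilate a discrete filter by integers, which avoids any discretization error. Let
\[
D(a,k)=B_H(k+2a)-2B_H(k+a)+B_H(k),\qquad a\in\cA:=\{2^i3^j:0\le i,j<2n^2\}.
\]
For $K_\nu=\nu-6\max\cA+1\ge1$, the sample wavelet covariances are
\[
W_\ell(a)=\frac1{K_\nu}\sum_{k=0}^{K_\nu-1}D(a,k+\ell a)D(a,k)^*,\qquad a\in\cA,\quad \ell=0,\dots,4.
\]
We write $W$ for the whole array. The nonzero lags capture the part of the law which is not time reversible. Put $V_\ell=EW_\ell(1)$. For an array $w=(w_\ell(a))$, define the linear map
\[
\Phi_w:M(n,\bbR)\ni Y\longmapsto\big(Yw_\ell(a)+w_\ell(a)Y^*\big)_{a,\ell},
\]
and let $\fg=\ker\Phi_{EW}$.

\begin{proposition}\label{p:basic}
The following properties hold.
\begin{itemize}
\item[(P1)] $EW_\ell(a)=a^HV_\ell a^{H^*}$, and $V_0$ is positive definite.
\item[(P2)] $\cE=H+\fg$.
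\item[(P3)] $M(n,\bbR)=\cN\oplus\fg$, where $\cN=\{Z:\tr(ZY)=0\text{ for all }Y\in\fg\}$. Hence $\cE\cap\cN$ consists of a single matrix $H_0$.
\item[(P4)] If the eigenvalues of $H$ are real, then $H_0=H$. If they are also simple, then $\fg=\{0\}$.
\end{itemize}
\end{proposition}

We call $H_0$ the \emph{canonical exponent}. That $\cE$ is an affine space is due to Hudson and Mason (1982); see also Didier et al.\ (2017). The point of (P2) is that its direction is the kernel of an estimable linear map.

The next result quantifies identification in terms of the misfit
\[
r(H')=\big\|\big(a^{H'}V_\ell a^{H'^*}-EW_\ell(a)\big)_{a,\ell}\big\|.
\]

\begin{proposition}\label{p:ident}
Let $\|H\|,\|H'\|\le R$. Then
\begin{align}
\sup_{0\le u\le1}\big\|e^{uH'}V_0e^{uH'^*}-e^{uH}V_0e^{uH^*}\big\|&\le C\,r(H'),\label{e:curve}\\
\dist(H',\cE)&\le C'\,r(H').\label{e:lipschitz}
\end{align}
Here $C$ depends only on $n$ and $R$, while $C'$ may also depend on the parameter $(H,S)$.
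\end{proposition}

\subsection{Asymptotics for sample wavelet covariances}

\begin{proposition}\label{p:W}
As $\nu\to\infty$, $\sqrt\nu(W-EW)\stackrel d\to\mathbf X$, a centered Gaussian array. Moreover, $E\|W-EW\|^2\le C/\nu$ uniformly over every compact set of parameters.
\end{proposition}

\section{A wavelet-based estimator for $n$-variate OFBM}\label{s:estimation}

\begin{definition}\label{d:est}
For $H'\in M(n,\bbR)$, let
\[
Q_\nu(H')=\sum_{a\in\cA}\sum_{\ell=0}^4\big\|W_\ell(a)-a^{H'}W_\ell(1)a^{H'^*}\big\|^2+\frac{\|H'\|^2}{\nu}.
\]
The estimator $\widehat H$ is a measurable minimizer of $Q_\nu$ over $M(n,\bbR)$. Let $\widehat\fg$ be the span of the eigenvectors of $\Phi_W^*\Phi_W$ with eigenvalue at most $\nu^{-1/2}$. The estimator $\widehat H_0$ is a measurable minimizer of $Q_\nu$ over
\[
\{H':\tr(H'Y)=0\text{ for all }Y\in\widehat\fg\},
\]
taken equal to $\widehat H$ when $\widehat\fg=\{0\}$.
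\end{definition}

Minimizers exist because $Q_\nu$ is continuous and coercive. Neither estimator uses prior information on $H$ or $S$. By the triangle inequality, for $\|H'\|\le R$,
\begin{equation}\label{e:Qr}
\big|Q_\nu(H')^{1/2}-r(H')\big|\le C(n,R)\big(\|W-EW\|+\nu^{-1/2}\big).
\end{equation}

\subsection{The weak limit of the estimated Hurst matrix}

\begin{theorem}\label{t:clt}
Let $B_H$ be any OFBM satisfying (OFBM1)--(2). As $\nu\to\infty$,
\begin{itemize}
\item[(i)] $\dist(\widehat H,\cE)=O_P(\nu^{-1/2})$;
\item[(ii)] $P(\dim\widehat\fg=\dim\fg)\to1$, and
\[
\sqrt\nu\,(\widehat H_0-H_0)\stackrel d\to\mathbf Z,
\]
where $\mathbf Z$ is the centered, possibly degenerate, Gaussian matrix given by \eqref{e:Z} below.
\end{itemize}
In particular, if the exponent is unique, then $\sqrt\nu(\widehat H-H)\stackrel d\to\mathbf Z$.
\end{theorem}

\begin{proof}
By \eqref{e:Qr} and Proposition \ref{p:W}, $Q_\nu(\widehat H)\le Q_\nu(H)=O_P(1/\nu)$. The penalty term then gives $\|\widehat H\|=O_P(1)$. Applying \eqref{e:Qr} again yields $r(\widehat H)=O_P(\nu^{-1/2})$, and (i) follows from \eqref{e:lipschitz}.

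For (ii), write $w_0=EW$. For $w$ near $w_0$, let $\fg(w)$ be the spectral subspace of $\Phi_w^*\Phi_w$ associated with its $\dim\fg$ smallest eigenvalues. At $w=W$ these eigenvalues are $O_P(1/\nu)$, while the others stay away from zero. Thus $\widehat\fg=\fg(W)$ with probability going to 1.

Let $U(w)$ be the orthogonal projection onto $\{Z:\tr(ZY)=0\text{ for all }Y\in\fg(w)\}$. It is smooth in $w$ near $w_0$, it maps $\cN$ isomorphically onto its range, and $U(w_0)$ is the identity on $\cN$. With probability going to 1 we can therefore write $\widehat H_0=U(W)\widehat Z$, where $\widehat Z\in\cN$.

Since $U(W)H_0=H_0+O_P(\nu^{-1/2})$ and $r(H_0)=0$, we have $Q_\nu(\widehat H_0)\le Q_\nu(U(W)H_0)=O_P(1/\nu)$. As in (i), $\widehat H_0$ is bounded in probability and $\dist(\widehat H_0,\cE)\stackrel P\to0$. Also $\widehat H_0-\widehat Z\stackrel P\to0$. By (P2) and (P3),
\begin{equation}\label{e:transversal}
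\dist(Z,\cE)\ge c\|Z-H_0\|,\qquad Z\in\cN,
\end{equation}
so $\widehat Z\stackrel P\to H_0$.

For $Z\in\cN$, define the smooth residual
\[
\mathcal R(Z,w)=\big(w_\ell(a)-a^{U(w)Z}w_\ell(1)a^{(U(w)Z)^*}\big)_{a,\ell}.
\]
Then $\|\mathcal R(Z,w_0)\|=r(Z)$. By \eqref{e:lipschitz} and \eqref{e:transversal}, the derivative $J=\partial_Z\mathcal R(H_0,w_0)$ is injective on $\cN$. The matrix $\widehat Z$ solves
\[
\nabla_Z\big(\|\mathcal R(Z,w)\|^2+\eta\|U(w)Z\|^2\big)=0
\]
at $(w,\eta)=(W,1/\nu)$. At $(Z,w,\eta)=(H_0,w_0,0)$ the left-hand side vanishes, and its derivative in $Z$ is the invertible map $2J^*J$. By the implicit function theorem, with probability going to 1, $\widehat Z$ equals a fixed smooth function of $(W,1/\nu)$. The delta method and Proposition \ref{p:W} give the claim, with
\begin{equation}\label{e:Z}
\mathbf Z=\big(\partial_wU(w_0)[\mathbf X]\big)H_0-(J^*J)^{-1}J^*\,\partial_w\mathcal R(H_0,w_0)[\mathbf X].
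\end{equation}
If the exponent is unique, then $\fg=\{0\}$ and $P(\widehat H_0=\widehat H)\to1$.
\end{proof}

\subsection{The weak limit of eigenvalues and eigenvectors}

\begin{corollary}\label{c:eig}
Let $h$ be an eigenvalue of $H_0$, with multiplicity $m$ and spectral projection $\Pi_h$. Let $\widehat h_1,\dots,\widehat h_m$ be the eigenvalues of $\widehat H_0$ closest to $h$, and let $\widehat\Pi_h$ be their joint spectral projection. The following limits hold jointly over $h$.
\begin{itemize}
\item[(i)] $\sqrt\nu(\widehat\Pi_h-\Pi_h)$ has a centered Gaussian limit.
\item[(ii)] If $h$ is semisimple, then the unordered family $\{\sqrt\nu(\widehat h_q-h)\}_{q\le m}$ converges in law to the spectrum of $\Pi_h\mathbf Z\Pi_h$ on the range of $\Pi_h$. For $m=1$, the limit is the Gaussian variable $\tr(\Pi_h\mathbf Z)$.
\end{itemize}
In particular, let $H=P\diag(h_1,\dots,h_n)P^{-1}$, where $h_1<\dots<h_n$ and $P$ is any invertible real matrix with unit columns. Then the eigenvalues and suitably signed unit eigenvectors of $\widehat H$ are jointly asymptotically normal about $h_1,\dots,h_n$ and $P$, at the rate $\sqrt\nu$.
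\end{corollary}

\begin{proof}
The Riesz projection $\Pi(H')$ for a small circle about $h$ is analytic in $H'$ near $H_0$, which gives (i). The restriction of $H'$ to the range of $\Pi(H')$ is similar to the operator $(\Pi_h\Pi(H'))^{-1}\Pi_hH'\Pi(H')$ on the range of $\Pi_h$. If $h$ is semisimple, then $\Pi_h(H'-hI)=\Pi_h(H'-H_0)$, so this operator equals
\[
hI+\Pi_h(H'-H_0)\Pi_h+O(\|H'-H_0\|^2).
\]
Continuity of the spectrum gives (ii). For the last claim, use (P4) and the eigenvectors $\Pi(\widehat H)p/|\Pi(\widehat H)p|$, where $p$ is a column of $P$.
\end{proof}

\begin{remark}
The rate $\sqrt\nu$ is optimal already for independent coordinates and diagonal $H$. Indeed, fractional Gaussian noise is locally asymptotically normal at this rate (Cohen et al.\ (2013)).
\end{remark}

\subsection{The minimax rate for the Hurst eigenvalues}

The constants in the previous results degenerate when eigenvalues collide or a symmetry is about to appear. The next theorem describes what holds uniformly. It concerns real parts because, as the example in the Introduction shows, imaginary parts need not be identifiable.

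\begin{theorem}\label{t:minimax}
\begin{itemize}
\item[(i)] For every compact set $\Theta$ of parameters,
\[
\lim_{L\to\infty}\ \limsup_{\nu\to\infty}\ \sup_{(H,S)\in\Theta}P_{H,S}\Big(|\bh(\widehat H)-\bh(H)|>L\nu^{-1/(2n)}\Big)=0.
\]
\item[(ii)] There are $c_0,c_1>0$ and matrices $A_1,A_2\in M(n,\bbR)$, each with real and simple eigenvalues, with the following property. Let $H_i=\frac12I+c_0\nu^{-1/(2n)}A_i$. For all large $\nu$ and every estimator $\widetilde\bh$ based on $B_H(1),\dots,B_H(\nu)$,
\[
\max_{i=1,2}P_{H_i,I}\Big(|\widetilde\bh-\bh(H_i)|\ge c_1\nu^{-1/(2n)}\Big)\ge\frac14.
\]
\end{itemize}
Hence $\nu^{-1/(2n)}$ is the minimax rate over every compact $\Theta$ which contains $(H,I)$ for all $H$ near $\frac12I$.
\end{theorem}

The two processes in (ii) are time reversible, and the eigenvectors of $H_i$ do not depend on $\nu$. So, even in the bivariate model of Abry and Didier (2018a), no estimator converges faster than $\nu^{-1/4}$ uniformly in the gap $h_2-h_1$.

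Part (i) depends on the following inequality, which is proved in Appendix \ref{a:stability}.

\begin{theorem}\label{t:stability}
For every $R>0$ there is $C=C(n,R)$ such that, for all $H,H'\in M(n,\bbR)$ of norm at most $R$,
\[
|\bh(H)-\bh(H')|\le C\sup_{0\le t\le1}\big\|e^{tH^*}e^{tH}-e^{tH'^*}e^{tH'}\big\|^{1/n}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:minimax}]
(i) By Proposition \ref{p:W}, the event $\|W-EW\|\le\lambda\nu^{-1/2}$ has probability at least $1-C/\lambda^2$, uniformly over $\Theta$. On this event, $Q_\nu(\widehat H)\le Q_\nu(H)\le C_\lambda/\nu$. Hence $\|\widehat H\|\le C_\lambda$ and, by \eqref{e:Qr}, $r(\widehat H)\le C_\lambda\nu^{-1/2}$, with constants depending only on $\lambda$ and $\Theta$. The matrix $V_0$ is continuous in the parameter, so $V_0$ and $V_0^{-1}$ are bounded on $\Theta$. By \eqref{e:curve}, Theorem \ref{t:stability} applies to the transposes of $V_0^{-1/2}HV_0^{1/2}$ and $V_0^{-1/2}\widehat HV_0^{1/2}$. It gives $|\bh(\widehat H)-\bh(H)|\le C_\lambda\nu^{-1/(2n)}$.

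(ii) We use a matrix whose symmetric part has rank one. Such matrices also underlie the examples of maximal hypocoercivity index (see Achleitner et al.\ (2023)). Let $\Lambda=\diag(1,\dots,n)$ and $b=(1,\dots,1)^*$. The matrix $G=(1/(p+q))_{p,q\le n}$ is positive definite, and $\Lambda G+G\Lambda=bb^*$. Thus $A_1=G^{-1/2}\Lambda G^{1/2}$ satisfies $A_1+A_1^*=ww^*$, where $w=G^{-1/2}b$. The vectors $w,A_1w,\dots,A_1^{n-1}w$ are linearly independent. Let $e_1,\dots,e_n$ be their Gram--Schmidt orthonormalization, and set
\[
A_2=A_1+\eta\,(e_ne_{n-1}^*-e_{n-1}e_n^*).
\]
For a suitable small $\eta\ne0$, the eigenvalues of $A_2$ are real and simple, and $\tr A_2^2\ne\tr A_1^2$. Hence $\bh(A_1)\ne\bh(A_2)$.

We have $T_{A_1}I=T_{A_2}I=|w|^2e_1e_1^*$. Also $A_1e_k\in\operatorname{span}(e_1,\dots,e_{k+1})$, and $A_2e_k=A_1e_k$ for $k\le n-2$. By induction, for $1\le k\le n-1$, the matrices $T_{A_1}^kI$ and $T_{A_2}^kI$ are equal and are supported on the first $k$ basis vectors. Therefore $E_i(u)=e^{uA_i}e^{uA_i^*}=e^{uT_{A_i}}I$ satisfies
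\begin{equation}\label{e:contact}
\|E_1(u)-E_2(u)\|\le C|u|^ne^{C|u|},\qquad u\in\bbR.
\end{equation}

Put $\varepsilon=c_0\nu^{-1/(2n)}$. Under $(H_i,I)$, the increments $B_H(k)-B_H(k-1)$ have the spectral density
\[
f_i(x)=|1-e^{ix}|^2\sum_{m\in\bbZ}\frac{E_i(-\varepsilon\log|x+2\pi m|)}{|x+2\pi m|^2},\qquad |x|\le\pi.
\]
For small $\varepsilon$, \eqref{e:contact} gives $\|f_1(x)-f_2(x)\|\le C\varepsilon^n|x|^{-1/4}$. Let $\Sigma_i$ be the $n\nu\times n\nu$ covariance matrix of the observed increments. By Parseval's identity,
\[
\|\Sigma_1-\Sigma_2\|^2\le C\nu\int_{-\pi}^\pi\|f_1-f_2\|^2dx\le C\nu\varepsilon^{2n}=Cc_0^{2n}.
\]

The term $m=0$ shows that $f_i(x)\ge cI$ for $\nu^{-2}\le|x|\le\pi$, as soon as $\varepsilon\log\nu\le1$. If $p(x)=\sum_{k=1}^\nu v_ke^{-ikx}$ with $\sum|v_k|^2=1$, then $\int_{-\pi}^\pi|p|^2=2\pi$ and $\int_{|x|\le\nu^{-2}}|p|^2\le2/\nu$. It follows that $\Sigma_i\ge cI$ for large $\nu$.

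Consequently, the eigenvalues $\mu_q$ of $\Sigma_2^{-1/2}\Sigma_1\Sigma_2^{-1/2}$ satisfy $\sum(\mu_q-1)^2\le Cc_0^{2n}$. For small $c_0$, the Kullback--Leibler divergence $\frac12\sum(\mu_q-1-\log\mu_q)$ is then at most $1/2$. By Pinsker's inequality, the total variation distance between the two laws is at most $1/2$. Since $|\bh(H_1)-\bh(H_2)|=\varepsilon|\bh(A_1)-\bh(A_2)|$, Le Cam's two-point bound gives (ii) with $c_1=c_0|\bh(A_1)-\bh(A_2)|/2$.
\end{proof}

\begin{remark}
By \eqref{e:contact}, the matrices $\varepsilon A_1^*$ and $\varepsilon A_2^*$ show that the exponent $1/n$ in Theorem \ref{t:stability} is sharp.
\end{remark}

\section{Perspectives and open issues}\label{s:open}

Theorems \ref{t:clt} and \ref{t:minimax} give the pointwise and the uniform rates of estimation for OFBM in every dimension. Three issues are not addressed. First, the covariance of $\mathbf Z$ is not claimed to attain the information bound. Second, the set $\cA$ was chosen so that a single procedure works for all Hurst matrices, and it is far too large for practical use. The proofs need only the conclusion of Lemma \ref{l:exp} from it, but we have not studied smaller designs or finite sample performance. Third, the estimators rely on exact self-similarity at small scales. Coarse scale methods tolerate departures from it, and the optimal rates in such semiparametric models remain to be found.

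\appendix

\section{Wavelet analysis: proofs}\label{a:wavelet}

We say that a matrix-valued function $y$ is of \emph{type} $(d,R)$ if $q(d/du)y=0$ for some monic polynomial $q$ of degree $d$ whose roots have modulus at most $R$.

\begin{lemma}\label{l:exp}
Let $y$ be of type $(d,R)$, let $k\ge0$, and let $\mathcal I$ be a bounded interval. Then $\sup_{\mathcal I}\|y^{(k)}\|\le C\sup_{[0,1]}\|y\|$. If $d\le2n^2$, then also $\sup_{\mathcal I}\|y^{(k)}\|\le C\max_{a\in\cA}\|y(\log a)\|$. The constant depends only on $n,d,R,k,\mathcal I$.
\end{lemma}

\begin{proof}
Each entry of $y$ has the form $e_1^*e^{uB}b$, where $B$ is the companion matrix of $q$ and $b$ lists the first $d$ Taylor derivatives of the entry at zero. The matrix $B$ ranges over a compact set. It therefore suffices to show that an entry which vanishes on $[0,1]$, or on $\log\cA$, vanishes identically. The first case follows from analyticity. In the second, $e_1^*(2^B)^i(3^B)^jb=0$ for $0\le i,j<d$. By the Cayley--Hamilton theorem this extends to all $i,j\in\bbZ$, and the numbers $i\log2+j\log3$ are dense in $\bbR$.
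\end{proof}

\begin{proof}[Proof of Proposition \ref{p:basic}]
The scaling relation in (P1) follows from \eqref{e:oss} and the stationarity of the increments. By \eqref{e:cov},
\begin{equation}\label{e:V}
V_\ell=2\int_0^\infty(2-2\cos x)^2\big(\cos(\ell x)\,\Re F(x)-\sin(\ell x)\,\Im F(x)\big)dx.
\end{equation}
Here $\Re F$ is positive semidefinite and $\Im F$ is skew-symmetric. So $V_0$ has the same kernel as $EB_H(1)B_H(1)^*=2\int_0^\infty(2-2\cos x)\Re F(x)dx$. This proves (P1).

Put $V_\ell(u)=e^{uT_H}V_\ell=e^{uH}V_\ell e^{uH^*}$. By Lemma \ref{l:exp}, $Y\in\fg$ if and only if $T_YV_\ell(u)=0$ for all $u$ and $\ell$. If $H'\in\cE$, then $e^{uT_{H'}}V_\ell=V_\ell(u)$, since both are the wavelet covariance at the real scale $e^u$. Differentiating gives $H'-H\in\fg$.

Conversely, let $Y\in\fg$. The space
\[
\mathcal M=\{X\in M(n,\bbC):T_Ye^{uT_H}X=0\text{ for all }u\in\bbR\}
\]
is invariant under $T_H$ and under transposition, and it contains $V_0,\dots,V_4$. We show that it contains $S$. Note that $F(x)=x^{-1}x^{-T_H}S$, and that the eigenvalues of $T_H$ lie in the strip $0<\Re z<2$.

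By \eqref{e:V}, $V_0=m_0(T_H)\Re S$, where
\[
m_0(z)=2\int_0^\infty(2-2\cos x)^2x^{-1-z}dx=\frac{2\pi(4-2^z)}{\Gamma(1+z)\sin(\pi z/2)}.
\]
This function has no zero in the strip. Hence $m_0(T_H)^{-1}$ is a polynomial in $T_H$, and $\Re S\in\mathcal M$.

Next, for $p=2,3$, let
\[
q_p(x)=\sin2px-8\sin px-p\sin2x+8p\sin x.
\]
This is an odd trigonometric polynomial of degree at most 6, and it is $O(x^5)$ at zero. It is therefore a linear combination of the functions $(2-2\cos x)^2\sin\ell x$, $1\le\ell\le4$. Taking skew-symmetric parts in \eqref{e:V}, we obtain $m_p(T_H)\Im S\in\mathcal M$, where
\[
m_p(z)=\int_0^\infty q_p(x)x^{-1-z}dx=\frac{\pi(2^z-8)(p^z-p)}{2\Gamma(1+z)\cos(\pi z/2)}.
\]
The last formula is the Mellin transform of the sine for $0<\Re z<1$, and it extends by analytic continuation. The only common zero of $2^z-2$ and $3^z-3$ is $z=1$. It is simple, and it is cancelled by the denominator. So $m_2$ and $m_3$ have no common zero in the strip. Thus $\alpha_2(T_H)m_2(T_H)+\alpha_3(T_H)m_3(T_H)$ is the identity for some polynomials $\alpha_2,\alpha_3$, and $\Im S\in\mathcal M$.

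Since $S\in\mathcal M$, the function $y(u)=e^{uT_H}S$ solves $y'=T_{H+Y}y$. Hence $F$ is unchanged when $H$ is replaced by $H+Y$. A change of variables in \eqref{e:cov} then gives $H+Y\in\cE$, which proves (P2).

If $Y\in\fg$, then $V_0^{-1/2}YV_0^{1/2}$ is skew-symmetric. The form $\tr(YY')$ is thus negative definite on $\fg$, and (P3) follows.

Finally, let $H$ have real eigenvalues and let $Y\in\fg$. The relation $T_YV_0(u)=0$ says that $V_0^{-1/2}e^{-uH}Ye^{uH}V_0^{1/2}$ is skew-symmetric. Its squared norm is then the constant $-\tr Y^2$. So $e^{-u\ad_H}Y$ is bounded on $\bbR$, and because $\ad_H$ has real eigenvalues, $[H,Y]=0$. The eigenvalues of $Y$ are purely imaginary. Simultaneous triangularization shows that the real number $\tr(HY)$ is purely imaginary, hence zero. Thus $H=H_0$. If the eigenvalues of $H$ are simple, then $Y$ is diagonal in a real eigenbasis of $H$, so $Y=0$.
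\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ident}]
The function $y_\ell(u)=e^{uT_{H'}}V_\ell-V_\ell(u)$ is of type $(2n^2,2R)$, and $\|y_\ell(\log a)\|\le r(H')$ for $a\in\cA$. By Lemma \ref{l:exp}, $y_\ell$ and $y_\ell'$ are bounded by $Cr(H')$ on $[0,\log\max\cA]$. This gives \eqref{e:curve}. Moreover,
\[
T_{H'-H}V_\ell(u)=y_\ell'(u)-T_{H'}y_\ell(u),
\]
so $\|\Phi_{EW}(H'-H)\|\le Cr(H')$. Dividing by the smallest nonzero singular value of $\Phi_{EW}$ and using (P2) gives \eqref{e:lipschitz}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:W}]
We use the usual argument for Gaussian quadratic forms (cf.\ Istas and Lang (1997), Abry and Didier (2018a)). On a compact set of parameters there is $\eta>0$ such that $\|F(x)\|\le C|x|^{-3}$ for $|x|\le\pi$, and $\|F(x)\|\le C|x|^{-1-\eta}$ for $|x|\ge\pi$. The stationary Gaussian sequence $\xi_k=(D(a,k+\ell a))_{a,\ell}$ therefore has a spectral density on $[-\pi,\pi]$ bounded by $Cx^4\sum_m\|F(x+2\pi m)\|\le C$.

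Every linear functional of $W$ has the form $K_\nu^{-1}\sum_k\xi_k^*B\xi_k$ with $B$ symmetric. After centering, it is a sum of independent centered $\chi^2_1$ variables with weights $O(1/\nu)$. Its variance, multiplied by $K_\nu$, is
\[
2\sum_{|k|<K_\nu}\Big(1-\frac{|k|}{K_\nu}\Big)\tr(B\gamma_kB\gamma_k^*),\qquad \gamma_k=E\xi_k\xi_0^*.
\]
By Parseval's identity, this is uniformly bounded and it converges. Lyapunov's theorem and the Cram\'er--Wold device complete the proof.
\end{proof}

\section{Auxiliary results on matrix algebras}\label{a:algebra}

An \emph{algebra} will mean a subalgebra $\cB\subseteq M(n,\bbR)$ which contains $I$ and is closed under transposition. Its commutant is $\cB'$, and we write $d(G,\cB)=\dist(G,\cB')$. We use the following standard facts.
\begin{itemize}
\item There are finitely many algebras up to orthogonal conjugation. In particular, $d(G,\cB)$ is comparable to $\sup\{\|[G,X]\|:X\in\cB,\ \|X\|\le1\}$, with constants depending only on $n$.
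\item The orthogonal projections onto $\cB$ and $\cB'$ commute with transposition.
\item The complexification $\cB_\bbC$ is unitarily equivalent to $\bigoplus_iM(d_i,\bbC)\otimes I_{m_i}$.
\item The space $\bbR^n$ is a sum of irreducible $\cB$-modules. Each is of real, complex or quaternionic type, according to whether its complexification is irreducible, a sum of two inequivalent conjugate modules, or a sum of two equivalent modules of even dimension.
\end{itemize}
Call the class $i$ \emph{large} if $d_i\ge2$, and \emph{small} otherwise. Let $\theta(\cB)=0$ if all irreducible $\cB$-modules in $\bbR^n$ are of real type, and $\theta(\cB)=1$ otherwise. Define
\[
\Psi_0(\cB)=\sum_im_i\min(d_i,2)-\#\{i\text{ large}\},\qquad \Psi(\cB)=\Psi_0(\cB)-\theta(\cB).
\]

\begin{lemma}\label{l:index}
Let $\cB\subseteq\widetilde\cB$ be algebras.
\begin{itemize}
\item[(i)] A symmetric matrix in $\cB'$ has at most $\Psi(\cB)$ distinct eigenvalues.
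\item[(ii)] $\Psi(\widetilde\cB)\le\Psi(\cB)$.
\item[(iii)] If $\cB$ contains a nonzero skew-symmetric matrix, then $\Psi(\cB)\le n-1$.
\item[(iv)] Suppose that no irreducible $\cB$-module of complex type has multiplicity one, and that $\Psi(\widetilde\cB)=\Psi(\cB)$. Then $[K,X]\perp\widetilde\cB$ for every $X\in\cB$ and every skew-symmetric $K\perp\cB$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The eigenspaces are $\cB$-modules, so their number is at most the number of irreducible summands of $\bbR^n$. A module of real type and multiplicity $m$ contributes at least $m$ to $\Psi_0$. One of complex or quaternionic type contributes at least $2m\ge m+1$. This proves (i).

(ii) Let $v$ index the classes of $\widetilde\cB_\bbC$, with multiplicities $\widetilde m_v$. Suppose that $v$ contains $c_{iv}$ copies of the class $i$ of $\cB_\bbC$. Put $k_v=\sum_{i\text{ large}}c_{iv}$ and $l_v=\sum_{i\text{ small}}c_{iv}$. Since $m_i=\sum_vc_{iv}\widetilde m_v$, we have
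\begin{equation}\label{e:drop}
\Psi_0(\cB)-\Psi_0(\widetilde\cB)=e+\sum_{v\text{ large}}e_v,
\end{equation}
where
\[
e=\sum_{i\text{ large}}\Big(\sum_vc_{iv}-1\Big)\ge0,\qquad e_v=\widetilde m_v(2k_v+l_v-2)+1-k_v\ge k_v+l_v-1\ge0.
\]
Suppose $\theta(\cB)=1$ and $\theta(\widetilde\cB)=0$. Let $E$ be an irreducible $\cB$-module which is not of real type. It embeds in an irreducible $\widetilde\cB$-module, whose complexification is a single class $v$. This class contains both summands of $E_\bbC$, so $e_v\ge1$. This proves (ii).

(iii) The algebra generated by $I$ and a nonzero skew-symmetric matrix has $\Psi_0=n$ and $\theta=1$. Now apply (ii).

(iv) We have $\langle[K,X],Y\rangle=\langle K,[Y,X^*]\rangle$. So it suffices to show that, for $X\in\cB$ and $Y\in\widetilde\cB$, the commutator $[Y,X]$ is the sum of an element of $\cB$ and a symmetric matrix. There are two cases.

If \eqref{e:drop} is zero, then every large $v$ restricts to a single large $i$, and every large $i$ occurs in a single $v$. The two algebras then agree on the sum of the large isotypic components, and $\widetilde\cB$ is commutative on its orthogonal complement. Hence $[Y,X]\in\cB$.

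Otherwise, \eqref{e:drop} equals one, $\theta(\cB)=1$ and $\theta(\widetilde\cB)=0$. Take $E$ and $v$ as in (ii). Then $e_v=1$, the class $v$ restricts to $E_\bbC$, and all other terms in \eqref{e:drop} vanish. Suppose the two summands of $E_\bbC$ were large. Then $e_v=2\widetilde m_v-1$ would force $\widetilde m_v=1$, and $e=0$ would force them to be inequivalent and of multiplicity one. This is excluded by hypothesis, so $\dim E=2$. On the isotypic component of $v$, the algebra $\widetilde\cB$ therefore acts as $M(2,\bbR)\otimes I$, and $\cB$ acts as $(\bbR I+\bbR J)\otimes I$ with $J$ skew-symmetric. The commutator of any $2\times2$ matrix with $J$ is symmetric. On the orthogonal complement of this component, the description in the first case applies.
\end{proof}

The next lemma splits a matrix into pieces, each lying in an algebra which nearly commutes with any symmetric matrix that nearly commutes with the original data.

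\begin{lemma}\label{l:layers}
Let $\cB$ be an algebra and let $0\ne Y\perp\cB$. There are algebras $\cB\subsetneq\cB_1\subsetneq\dots\subsetneq\cB_q$, $q\le n^2$, and matrices $Y_l\in\cB_l$, such that $Y=\sum_lY_l$, the matrix $Y_1$ is nonzero and is the orthogonal projection of $Y$ onto $\cB_1$, and
\begin{equation}\label{e:layers}
\|Y_l\|\,d(G,\cB_l)\le C(n)\big(\|[G,Y]\|+\|Y\|\,d(G,\cB)\big)
\end{equation}
for every symmetric $G$ and every $l$.
\end{lemma}

\begin{proof}
We may assume $\|Y\|=1$. It suffices to find $\cB_1\supseteq\cB$ such that the projection $Y_1$ of $Y$ onto $\cB_1$ is nonzero and
\begin{equation}\label{e:first}
d(G,\cB_1)\le C\big(\|[G,Y]\|+d(G,\cB)\big)\qquad\text{for all symmetric }G.
\end{equation}
Indeed, $Z=Y-Y_1$ is then orthogonal to $\cB_1$, and $\|[G,Z]\|\le\|[G,Y]\|+2d(G,\cB_1)$. If $Z\neq0$, we continue with the pair $(\cB_1,Z)$, by downward induction on the dimension of the algebra.

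By compactness, and since there are finitely many conjugacy classes, it is enough to prove \eqref{e:first} for fixed $\cB$ and for $Y$ near a fixed unit vector $Y_*\perp\cB$. Let $\cB_*$ be the algebra generated by $\cB$ and $Y_*$. Among the algebras $u\cB_*u^*$, with $u\in\cB'$ orthogonal, let $\cB_1$ be one which is nearest to $Y$. Minimality gives $\langle Y_1,[\Omega,Y]\rangle=0$ for every skew-symmetric $\Omega\in\cB'$. Since $\ad_\Omega$ is skew-adjoint, this reads
\begin{equation}\label{e:optimal}
\langle Z,[\Omega,Y_1]\rangle=0.
\end{equation}

As $Y\to Y_*$, every limit point of $\cB_1$ contains $\cB$ and $Y_*$ and has the dimension of $\cB_*$. Thus $\cB_1\to\cB_*$, $\cB_1'\to\cB_*'$, $Y_1\to Y_*$ and $Z\to0$. A symmetric element of $\cB'$ which commutes with $Y_*$ lies in $\cB_*'$. By continuity, for $Y$ near $Y_*$,
\begin{equation}\label{e:coercive}
\|[G_1,Y_1]\|\ge c\|G_1\|\qquad\text{for all symmetric }G_1\in\cB'\text{ with }G_1\perp\cB_1'.
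\end{equation}

Let $G\in\cB'$ be symmetric, and write $G=G_0+G_1$ with $G_0\in\cB_1'$ and $G_1\perp\cB_1'$. Both terms are symmetric and lie in $\cB'$, and
\[
[G,Y]=[G_1,Y_1]+[G_1,Z]+[G_0,Z].
\]
The matrix $[G_0,G_1]\in\cB'$ is skew-symmetric. By the Jacobi identity and \eqref{e:optimal},
\[
\langle[G_0,Z],[G_1,Y_1]\rangle=\langle Z,[G_0,[G_1,Y_1]]\rangle=\langle Z,[[G_0,G_1],Y_1]\rangle=0.
\]
Hence $\|[G_1,Y_1]\|\le\|[G,Y]\|+2\|G_1\|\|Z\|$. When $Z$ is small, \eqref{e:coercive} gives $d(G,\cB_1)=\|G_1\|\le C\|[G,Y]\|$. For a general symmetric $G$, apply this bound to its projection onto $\cB'$ to obtain \eqref{e:first}.
\end{proof}

\section{Proof of the stability inequality}\label{a:stability}

For $H,X\in M(n,\bbR)$, write $H=M+K$ with $M$ symmetric and $K$ skew-symmetric, and set
\[
g_H(t)=e^{tH^*}e^{tH},\qquad \delta(H,X)=\max_{0\le k<n^2}\|\sym(\ad_H^kX)\|.
\]
We have $X^*g_H(t)+g_H(t)X=2e^{tH^*}\sym(e^{t\ad_H}X)e^{tH}$. By Lemma \ref{l:exp} and the Cayley--Hamilton theorem, for $H$ in a bounded set and each fixed $k$,
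\begin{equation}\label{e:delta}
\delta(H,X)\asymp\sup_{0\le t\le1}\|X^*g_H(t)+g_H(t)X\|,\qquad \|\sym(\ad_H^kX)\|\le C\delta(H,X).
\end{equation}
So $\delta(H,X)$ measures how far $X$ is from being an infinitesimal symmetry of the curve $g_H$.

The first proposition shows that, near a nilpotent matrix, this defect grows at most like $s^{n-1}$ when time is dilated by $s$, provided the norm is adapted to the new time scale.

\begin{proposition}\label{p:nilpotent}
Let $N\in M(n,\bbR)$ be nilpotent. There is $C=C(N)$ such that, for every $s\ge1$, the following holds for all $H$ in some neighborhood $U_s$ of $N$. With $|x|_s^2=s^{-1}\int_0^s|e^{tH}x|^2dt$,
\[
|sHx|_s\le C|x|_s,\qquad |\langle e^{tH}x,e^{tH}Xx\rangle|\le Cs^{n-1}\delta(H,X)|x|_s^2
\]
for all $x\in\bbR^n$, $X\in M(n,\bbR)$ and $0\le t\le2s$.
\end{proposition}

\begin{proof}
No constant in this proof depends on $s$. Let $j\le n-1$ be such that $N^j\ne0=N^{j+1}$, and write $g=g_H$.

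\emph{Step 1: the adapted norm.} For $H=N$, the function $\tau\mapsto e^{\tau sH}x$ is a polynomial of degree at most $j$. The equivalence of norms on such polynomials gives
\[
|sHx|_s\le C|x|_s,\qquad \sup_{0\le t\le3s}|e^{tH}x|\le C|x|_s,\qquad |x|_s\le Cs^j|x|.
\]
By continuity, after doubling $C$ these bounds hold on a neighborhood $U_s$ of $N$. For a matrix $B$, let $\|B\|_s=\sup|\langle x,By\rangle|/(|x|_s|y|_s)$. It follows that, for $0\le t\le2s$,
\begin{equation}\label{e:adapted}
\|e^{tH^*}Be^{tH}\|_s\le C\|B\|_s,\qquad \|g(t)B\|_s+\|Bg(t)\|_s\le Cs^j\|B\|.
\end{equation}
Define the seminorms
\[
p(X)=\sup_{0\le t\le1}\|[g(t),X]\|,\qquad p_s(X)=\sup_{0\le t\le2s}\|[g(t),X]\|_s.
\]
For an algebra $\cB$, let $p(\cB)$ and $p_s(\cB)$ be their suprema over the unit ball of $\cB$. Note that $p(\cB)\asymp\sup_{0\le t\le1}d(g(t),\cB)$. In Steps 2 and 3 we prove that, for every algebra $\cB$,
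\begin{equation}\label{e:claim}
p_s(\cB)\le Cs^{\max(\Psi(\cB),j)}p(\cB).
\end{equation}

\emph{Step 2: the case $\Psi(\cB)\le j$.} The matrix $N$ has a Jordan block of size $j+1$. The exponential of $t$ times this block is similar, by a fixed change of basis, to the $j$th symmetric power of $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. The singular values of the latter $2\times2$ matrix are of orders $t$ and $t^{-1}$ as $t\to\infty$. So $e^{tN}$ has singular values of each of the orders $t^j,t^{j-2},\dots,t^{-j}$, and $g_N(t)$ has at least $j+1$ distinct eigenvalues for large $t$. By Lemma \ref{l:index}(i) and analyticity in $t$, we get $p(\cB)>0$ when $H=N$.

The algebras with $\Psi\le j$ form a compact set. After shrinking $U_s$, we thus have $p(\cB)\ge c$ for all of them, with $c$ depending only on $N$. On the other hand, $p_s(\cB)\le Cs^j$ by \eqref{e:adapted}. This gives \eqref{e:claim}.

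\emph{Step 3: the case $\Psi(\cB)>j$.} We use induction on $\Psi(\cB)$. Suppose an irreducible module $E$ of complex type has multiplicity one. Enlarging $\cB$ by all the endomorphisms of $E$ does not change the symmetric part of $\cB'$. It therefore does not change $d(g(t),\cB)$, and it does not increase $\Psi$. So we may assume that no such $E$ exists.

For a differentiable path $X(u)$, the commutator $\Xi(u)=[g(u),X(u)]$ satisfies $\Xi(0)=0$ and
\begin{equation}\label{e:duhamel}
\Xi'=H^*\Xi+\Xi H+[M,X]g+g[M,X]+\big[g,[K,X]+X'\big].
\end{equation}
First take $X$ constant. Then $\Xi'(0)=2[M,X]$, and $\sup_{[0,1]}\|\Xi'\|\le Cp(X)$ by Lemma \ref{l:exp}. Hence
\begin{equation}\label{e:MK}
\|[M,X]\|+p([K,X])\le Cp(X).
\end{equation}

Now write $K=K_0+K_1$ with $K_0\in\cB$ and $K_1\perp\cB$. Both terms are skew-symmetric. Fix $t\in[0,2s]$ and $X$ in the unit ball of $\cB$. The path $X(u)=e^{(t-u)K_0}Xe^{-(t-u)K_0}$ stays in that ball, and it satisfies $X(t)=X$ and $[K,X(u)]+X'(u)=[K_1,X(u)]$. Solving \eqref{e:duhamel} by variation of constants, and using \eqref{e:adapted} and \eqref{e:MK}, we obtain
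\begin{equation}\label{e:recursion}
p_s(\cB)\le Cs\Big(s^jp(\cB)+\sup_{X\in\cB,\ \|X\|\le1}p_s([K_1,X])\Big).
\end{equation}

Let $Y=[K_1,X]$ be nonzero, with $X$ as in the supremum. Then $Y\perp\cB$ and $\|Y\|\le C$. Since $Y=[K,X]-[K_0,X]$, \eqref{e:MK} gives $p(Y)\le Cp(\cB)$. Lemma \ref{l:layers}, applied with $G=g(t)$ for $0\le t\le1$, yields
\[
Y=\sum_lY_l,\qquad Y_l\in\cB_l,\qquad \|Y_l\|\,p(\cB_l)\le Cp(\cB).
\]
The matrix $Y$ is not orthogonal to $\cB_1$. By Lemma \ref{l:index}(ii) and (iv), $\Psi(\cB_l)\le\Psi(\cB_1)\le\Psi(\cB)-1$. The induction hypothesis now gives $p_s(Y)\le Cs^{\Psi(\cB)-1}p(\cB)$. Since $j+1\le\Psi(\cB)$, \eqref{e:recursion} implies \eqref{e:claim}.

\emph{Step 4: conclusion.} Write $X=X_0+Y$ with $X_0$ symmetric and $Y$ skew-symmetric, and put $\delta=\delta(H,X)$. Then
\[
X^*g+gX=X_0g+gX_0+[g,Y].
\]
We have $\|X_0\|\le\delta$, so $p(Y)\le C\delta$ by \eqref{e:delta}. If $Y\ne0$, apply Lemma \ref{l:layers} with $\cB=\bbR I$ to get $Y=\sum_lY_l$ with $\|Y_l\|p(\cB_l)\le C\delta$. The matrix $Y_1\in\cB_1$ is nonzero and skew-symmetric, so $\Psi(\cB_l)\le n-1$ by Lemma \ref{l:index}(iii). By \eqref{e:claim}, $p_s(Y)\le Cs^{n-1}\delta$. Together with \eqref{e:adapted}, this gives $\|X^*g(t)+g(t)X\|_s\le Cs^{n-1}\delta$ for $0\le t\le2s$, as required.
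\end{proof}

A \emph{$\rho$-splitting} of $H$ is the spectral projection $\Pi$ of a set of eigenvalues whose real parts exceed those of all the other eigenvalues by at least $\rho>0$. We allow $\Pi=0$ and $\Pi=I$. Such a projection is real. The next proposition is the linearized form of Theorem \ref{t:stability}.

\begin{proposition}\label{p:linear}
Let $n\ge1$, $\|H\|\le1$ and $0<\rho\le1$. For every $\rho$-splitting $\Pi$ of $H$ and every $X\in M(n,\bbR)$,
\[
|\tr(\Pi X)|\le C(n)\,\rho^{-(n-1)}\delta(H,X).
\]
\end{proposition}

\begin{proof}
We use induction on $n$. The case $n=1$ is clear, since $|\tr X|\le\sqrt n\,\delta(H,X)$. For $\rho>0$, let $\kappa(\rho)$ be the supremum of $|\tr(\Pi X)|$ over all $\|H\|\le1$, all $\rho$-splittings $\Pi$ of $H$, and all $X$ with $\delta(H,X)\le1$. This function is positive and nonincreasing.

\emph{Step 1: reduction to a local statement.} Let $P$ be the orthogonal projection onto the range of $\Pi$. Then $\Pi-P$ lies in the space $\Pi M(n,\bbR)(I-\Pi)$, on which the eigenvalues of $\ad_H$ have real part at least $\rho$. Let $\chi$ be the characteristic polynomial of $\ad_H$ on this space. Then $\chi(\ad_H)P=\chi(\ad_H)\Pi=\chi(0)\Pi$, so
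\[
\chi(0)\tr(\Pi X)=\tr\big(P\,\chi(-\ad_H)X\big).
\]
As $P$ is symmetric, the right-hand side is $O(\delta(H,X))$. Hence $\kappa(\rho)<\infty$.

By the Tarski--Seidenberg theorem, $\kappa$ is a semialgebraic function. A positive semialgebraic function is asymptotic to $C\rho^{-\alpha}$ as $\rho\downarrow0$, for some rational $\alpha$ and $C>0$ (see, e.g., van den Dries and Miller (1996)). It therefore suffices to prove that $\kappa(\rho)=O(\rho^{-b})$ for each fixed $b>n-1$.

We show that every $H_*$ with $\|H_*\|\le1$ has a neighborhood in the unit ball on which one of the following bounds holds, for all $\rho\le1$, all $\rho$-splittings $\Pi$ and all $X$:
\begin{align}
|\tr(\Pi X)|&\le C\rho^{-(n-1)}\delta(H,X),\label{e:alt1}\\
|\tr(\Pi X)|&\le\sigma^b\kappa(\sigma\rho)\,\delta(H,X).\label{e:alt2}
\end{align}
Here $C$ and $\sigma>1$ may depend on $H_*$ and $b$. Granting this, take a finite subcover. The function $\phi(\rho)=\rho^b\kappa(\rho)$ then satisfies $\phi(\rho)\le\max\{C,\max_i\phi(\sigma_i\rho)\}$ for $\rho\le1$, with finitely many $\sigma_i>1$. Iterating until the argument exceeds 1 shows that $\phi$ is bounded on $(0,1]$, as desired.

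In the next two steps, $H$ is close to $H_*$ and $\delta=\delta(H,X)$.

\emph{Step 2: the real parts of the eigenvalues of $H_*$ are not all equal.} Fix a splitting of $H_*$ different from $0$ and $I$. It extends to bounded spectral projections $Q_1$ and $Q_2=I-Q_1$ of $H$, whose groups of real parts stay a fixed distance apart.

Let $X_k=\ad_H^kX$. By \eqref{e:delta}, $X_k$ is skew-symmetric up to $O(\delta)$. So $[M,X_k]$ is symmetric and $[K,X_k]$ is skew-symmetric, up to $O(\delta)$. Their sum $X_{k+1}$ is also skew-symmetric up to $O(\delta)$, which forces $[M,X_k]=O(\delta)$. By induction, $X_k=\ad_K^kX+O(\delta)$ for $k\le n^2$.

Let $\chi_K$ be the characteristic polynomial of $\ad_K$. Then $\chi_K(\ad_H)X=O(\delta)$. The roots of $\chi_K$ are purely imaginary, so $\chi_K(\ad_H)$ has a bounded inverse on $Q_1M(n,\bbR)Q_2$ and on $Q_2M(n,\bbR)Q_1$. Therefore
\[
X=Q_1XQ_1+Q_2XQ_2+O(\delta).
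\]
Let $H_i$, $X^{(i)}$ and $\Pi_i$ be the restrictions of $H$, $Q_iXQ_i$ and $\Pi$ to the range of $Q_i$, with the induced inner product. Restricting the quadratic form in \eqref{e:delta} gives $\delta(H_i,X^{(i)})\le C\delta$. Moreover, $\Pi_i$ is a $\rho$-splitting of $H_i$, and $\tr(\Pi X)=\sum_i\tr(\Pi_iX^{(i)})$. The induction hypothesis gives \eqref{e:alt1}.

\emph{Step 3: all eigenvalues of $H_*$ have the same real part $x_*$.} We first remove the imaginary parts. For each distinct eigenvalue $z$ of $H_*$, let $Q_z$ be the Riesz projection of $H$ for a small circle about $z$. Put
\[
G=\sum_zQ_z^*Q_z,\qquad Z=\sum_zzQ_z.
\]
These matrices are real and continuous in $H$. We have $G\ge I/n$, $[Z,H]=0$ and $Z^*G+GZ=2x_*G$.

The matrix $Q_z^*Q_{z'}$ lies in a spectral subspace of $T_{H^*}$ with eigenvalues near $\bar z+z'$, and $\bar z+z'=2x_*$ only if $z=z'$. Thus $G$ is the image of $I=\sum_{z,z'}Q_z^*Q_{z'}$ under the Riesz projection of $T_{H^*}$ for a small circle about $2x_*$. By the Cayley--Hamilton theorem, this projection equals $q(T_{H^*})$ for a polynomial $q$ of degree less than $n^2$ with bounded coefficients. Since $g_H(t)=e^{tT_{H^*}}I$, it follows that
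\begin{equation}\label{e:filtered}
e^{t(H-Z)^*}Ge^{t(H-Z)}=e^{-2x_*t}\,q(d/dt)g_H(t).
\end{equation}
Set $H_1=G^{1/2}(H-Z)G^{-1/2}$, and let $X_1$ and $\Pi_1$ be the corresponding conjugates of $X$ and $\Pi$. By \eqref{e:filtered}, \eqref{e:delta} and Lemma \ref{l:exp}, $\delta(H_1,X_1)\le C\delta$. Subtracting $Z$ shifts all real parts by the same amount, so $\Pi_1$ is a $\rho$-splitting of $H_1$. As $H\to H_*$, the matrix $H_1$ tends to a nilpotent matrix $N$.

We now dilate time. Given $s\ge1$, take $H$ so close to $H_*$ that $H_1\in U_s$. Let $G_s=s^{-1}\int_0^sg_{H_1}(t)dt$, and put
\[
H_2=\frac{s}{C_1}\,G_s^{1/2}H_1G_s^{-1/2},\qquad X_2=G_s^{1/2}X_1G_s^{-1/2}.
\]
By Proposition \ref{p:nilpotent}, we can choose $C_1\ge1$, independent of $s$, such that $\|H_2\|\le1$. For $y=G_s^{1/2}x$ and $0\le\tau\le1$,
\[
\langle e^{\tau H_2}y,e^{\tau H_2}X_2y\rangle=\frac1s\int_{\tau s/C_1}^{s+\tau s/C_1}\langle e^{tH_1}x,e^{tH_1}X_1x\rangle\,dt.
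\]
Since $|y|=|x|_s$, the same proposition and \eqref{e:delta} give $\delta(H_2,X_2)\le Cs^{n-1}\delta$. The conjugate of $\Pi_1$ is an $(s\rho/C_1)$-splitting of $H_2$. Hence
\[
|\tr(\Pi X)|\le Cs^{n-1}\kappa(s\rho/C_1)\,\delta,
\]
with $C$ independent of $s$. Choose $s$ so large that $\sigma=s/C_1>1$ and $Cs^{n-1}\le\sigma^b$. This gives \eqref{e:alt2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stability}]
After rescaling time, we may assume $R=1$. Put $\delta=\sup_{[0,1]}\|g_{H'}-g_H\|$. We may assume $\delta\le1$. Let $X=H'-H$ and $H_\sigma=H+\sigma X$, $0\le\sigma\le1$. The difference $y_\sigma=g_{H_\sigma}-g_H$ solves
\[
y_\sigma'=H_\sigma^*y_\sigma+y_\sigma H_\sigma+\sigma(X^*g_H+g_HX),\qquad y_\sigma(0)=0.
\]
Taking $\sigma=1$ and using Lemma \ref{l:exp}, we find $\sup_{[0,1]}\|X^*g_H+g_HX\|\le C\delta$. The equation then gives $\sup_{[0,1]}\|y_\sigma\|\le C\delta$ for all $\sigma$. Hence $\delta(H_\sigma,X)\le C\delta$ for all $\sigma$, by \eqref{e:delta}.

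For $0\le k\le n$, let $L_k(\sigma)$ be the sum of the $k$ largest entries of $\bh(H_\sigma)$. For $0<k<n$, let
\[
\gamma_k(\sigma)=2L_k(\sigma)-L_{k-1}(\sigma)-L_{k+1}(\sigma)\ge0
\]
be the gap between the $k$th and $(k+1)$th largest entries. Fix $0<\rho\le1$. If $\gamma_k(\sigma)\ge\rho$, or if $k\in\{0,n\}$, then $L_k$ is differentiable at $\sigma$, with derivative $\tr(\Pi X)$ for a $\rho$-splitting $\Pi$ of $H_\sigma$. In that case $|L_k'(\sigma)|\le C\delta\rho^{-(n-1)}$, by Proposition \ref{p:linear}.

Consider the continuous function
\[
\omega(\sigma)=\max_{0\le k\le n}\Big\{L_k(\sigma)-L_k(0)-\frac\rho2\,k(n-k)\Big\},\qquad \omega(0)=0.
\]
At a maximizing index $0<k<n$, the second difference in $k$ is nonpositive. This means $-\gamma_k(\sigma)+\gamma_k(0)+\rho\le0$, so $\gamma_k(\sigma)\ge\rho$. The derivative bound thus applies at every maximizing index, and the upper right Dini derivative of $\omega$ is at most $C\delta\rho^{-(n-1)}$. Consequently,
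\[
L_k(1)-L_k(0)\le\frac{n^2\rho}{8}+C\delta\rho^{-(n-1)},\qquad 0\le k\le n.
\]
Exchanging $H$ and $H'$ gives the same bound for $L_k(0)-L_k(1)$. Take $\rho=\delta^{1/n}$, or let $\rho\downarrow0$ if $\delta=0$. The entries of $\bh$ are the successive differences of the $L_k$, so the theorem follows.
\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Abry, P., Boniece, B.~C., Didier, G. and Wendt, H. (2024). On high-dimensional wavelet eigenanalysis. \emph{Ann.\ Appl.\ Probab.} 34. arXiv:2102.05761.
\item Abry, P. and Didier, G. (2018a). Wavelet estimation for operator fractional Brownian motion. \emph{Bernoulli} 24, 895--928. arXiv:1501.06094.
\item Abry, P. and Didier, G. (2018b). Wavelet eigenvalue regression for $n$-variate operator fractional Brownian motion. \emph{J.\ Multivariate Anal.} 168, 75--104. arXiv:1708.03359.
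\item Abry, P., Didier, G. and Li, H. (2019). Two-step wavelet-based estimation for Gaussian mixed fractional processes. \emph{Stat.\ Inference Stoch.\ Process.} 22, 157--185. arXiv:1607.05167.
\item Achleitner, F., Arnold, A. and Carlen, E.~A. (2023). The hypocoercivity index for the short time behavior of linear time-invariant ODE systems. \emph{J.\ Differential Equations} 371. arXiv:2109.10784.
\item Amblard, P.-O. and Coeurjolly, J.-F. (2011). Identification of the multivariate fractional Brownian motion. \emph{IEEE Trans.\ Signal Process.} 59, 5152--5168.
\item Becker-Kern, P. and Pap, G. (2008). Parameter estimation of selfsimilarity exponents. \emph{J.\ Multivariate Anal.} 99, 117--140.
\item Cohen, S., Gamboa, F., Lacaux, C. and Loubes, J.-M. (2013). LAN property for some fractional type Brownian motion. \emph{ALEA} 10, 91--106.
\item Didier, G., Meerschaert, M.~M. and Pipiras, V. (2017). Exponents of operator self-similar random fields. \emph{J.\ Math.\ Anal.\ Appl.} 448, 1450--1466.
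\item Didier, G. and Pipiras, V. (2011). Integral representations and properties of operator fractional Brownian motions. \emph{Bernoulli} 17, 1--33.
\item Didier, G. and Pipiras, V. (2012). Exponents, symmetry groups and classification of operator fractional Brownian motions. \emph{J.\ Theoret.\ Probab.} 25, 353--395.
\item Frecon, J., Didier, G., Pustelnik, N. and Abry, P. (2016). Non-linear wavelet regression and branch \& bound optimization for the full identification of bivariate operator fractional Brownian motion. \emph{IEEE Trans.\ Signal Process.} 64. arXiv:1608.07839.
\item Heinrich, P. and Kahn, J. (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. \emph{Ann.\ Statist.} 46, 2844--2870.
\item Hudson, W.~N. and Mason, J.~D. (1982). Operator-self-similar processes in a finite-dimensional space. \emph{Trans.\ Amer.\ Math.\ Soc.} 273, 281--297.
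\item Istas, J. and Lang, G. (1997). Quadratic variations and estimation of the local H\"older index of a Gaussian process. \emph{Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} 33, 407--436.
\item Lucas, C.-G., Didier, G., Wendt, H. and Abry, P. (2024). Multivariate selfsimilarity: multiscale eigen-structures for selfsimilarity parameter estimation. \emph{IEEE Trans.\ Signal Process.} 72. arXiv:2311.03247.
\item van den Dries, L. and Miller, C. (1996). Geometric categories and o-minimal structures. \emph{Duke Math.\ J.} 84, 497--540.
\end{list}

\end{document}
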